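\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\cmaj}{cmaj}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sSol}{\overline{\Sol}}
\newcommand{\aDelta}{\widetilde{\Delta}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
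\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[The idealizers of the module of affine descents]
{The affine descent classes of a Weyl group as a bimodule over their idealizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine descent classes of a Weyl group $W$ are known to span a left module over
Solomon's descent ring. We determine the largest subrings of $\Z W$ that act on this
module by multiplication, on each side. The right one is spanned by the sums of elements
with given circular descent number and circular major index. It has rank $f(h-1)$, where
$f$ is the index of connection and $h$ the Coxeter number. The left one is described by
vanishing conditions on the roots orthogonal to the highest root. In rank at least two,
it is strictly larger than Solomon's ring for every irreducible root system except $B_r$,
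$r\geq 4$. We compute its rank in all classical types by means of free Lie algebras.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\Phi$ be an irreducible crystallographic root system of rank $r\geq 2$, with Weyl
group $W$. The sums over descent classes of $W$ span Solomon's subring $\Sol(\Phi)$ of
$\Z W$~\cite{Sol}. Cellini's \emph{affine descents}~\cite{Cel} also take the highest root
into account, and the sums over affine descent classes span a larger group
$\sSol(\Phi)$. Aguiar and Petersen~\cite[Section 3.3]{AP} used the Steinberg torus to
show that
\begin{equation}\label{e:AP}
\Sol(\Phi)\cdot\sSol(\Phi)\subseteq\sSol(\Phi).
\end{equation}
This inclusion is also a case of an earlier theorem of Moszkowski~\cite{Mos}.

The goal of this paper is to obtain the best possible form of~\eqref{e:AP}, on both
sides. This amounts to finding the \emph{idealizers}
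\begin{align*}
\Lc(\Phi)&:=\{a\in\Z W\mid a\cdot\sSol(\Phi)\subseteq\sSol(\Phi)\},\\
\Rc(\Phi)&:=\{b\in\Z W\mid \sSol(\Phi)\cdot b\subseteq\sSol(\Phi)\}.
\end{align*}
They are subrings of $\Z W$, contained in $\sSol(\Phi)$ because $1\in\sSol(\Phi)$. The
group $\sSol(\Phi)$ is a bimodule over them, and neither can be enlarged. Our results are
the following.
\begin{enumerate}
\item[(i)] $\Rc(\Phi)$ consists of the elements whose coefficients depend only on the
statistics $\cdes$ and $\cmaj$ of Lam and Postnikov~\cite{LP} (Theorem~\ref{t:right}).
In particular, $\sSol(\Phi)$ is a ring only for $A_2$ and $B_2=C_2$.
\item[(ii)] $\Lc(\Phi)/\Sol(\Phi)$ is the group of solutions of an explicit linear
system, which has the same form in all types (Theorem~\ref{t:criterion}).
\item[(iii)] $\Lc(\Phi)=\Sol(\Phi)$ if and only if $\Phi=B_r$ with $r\geq 4$. In the
other classical types, the rank of the quotient is given by counting Lyndon compositions
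(Theorem~\ref{t:left}).
\end{enumerate}
Thus Solomon's ring is almost never the largest ring for which~\eqref{e:AP} holds. For
$F_4$, $E_6$, $E_7$ and $E_8$ we construct elements of $\Lc(\Phi)$ outside $\Sol(\Phi)$,
but we do not compute the rank of the system in (ii).

In type $A$, submodules of $\sSol(\Phi)$ have been studied by Moynihan~\cite{Moy} and by
Adin, Gessel, Reiner and Roichman~\cite{AGRR}, in both cases under the left action of
$\Sol(\Phi)$ or of a subring. Bonnaf\'e and Hohlweg~\cite{BH} gave sufficient conditions
for generalized descent classes to span a ring. These cover $C_2$. The ring $\Rc(\Phi)$
contains Cellini's commutative ring; see Remark~\ref{r:cellini}. We know of no earlier
determination of either idealizer.

We regard elements of $\Z W$ as functions on chambers and study their jumps across
hyperplanes, in the manner of Varchenko and Gelfand~\cite{VG}. Section~\ref{s:jumps}
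gives a formula for the jump of a product. Read as a condition on the right factor, it
leads to $\Rc(\Phi)$ in Section~\ref{s:right}. Read as a condition on the left factor, it
leads to $\Lc(\Phi)$ in Section~\ref{s:left}, where the exceptional types are also
treated. Section~\ref{s:models} solves the resulting equations in the classical types.

\section{Functions on chambers. Jumps across hyperplanes}\label{s:jumps}

Standard facts on root systems and alcoves may be found in~\cite{Bou,Hum}.

\subsection{Descents as signs}

Let $V$ be the Euclidean space spanned by $\Phi$, let
$\Delta=\{\alpha_1,\ldots,\alpha_r\}$ be the simple roots, and let $\theta$ be the
highest root. Put $\alpha_0:=-\theta$ and $\aDelta:=\Delta\cup\{\alpha_0\}$. Write
\[
\sum_{i=0}^r h_i\alpha_i=0\quad\text{with } h_0=1,\qquad h:=\sum_{i=0}^r h_i.
\]
The reflection in the hyperplane $H_\gamma:=\gamma^\perp$ is $s_\gamma$, and
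$s_i:=s_{\alpha_i}$. Let $C$ be the fundamental chamber, and fix $\rho\in C$. For
$0\leq i\leq r$, let $d_i(w)$ be $1$ if $w\alpha_i<0$ and $0$ otherwise. An element
$a=\sum_w a_w w$ lies in $\Sol(\Phi)$ if $a_w$ depends only on $d_1(w),\ldots,d_r(w)$,
and in $\sSol(\Phi)$ if it depends only on $d_0(w),\ldots,d_r(w)$.

We view $a$ as a function on the complement of the hyperplanes, by setting
\[
a(p):=a_w\quad\text{for } p\in w^{-1}C.
\]
For such $p$ we have $d_i(w)=1$ if and only if $\br{p,\alpha_i}<0$. Hence $\Sol(\Phi)$
consists of the functions of the signs of the roots in $\Delta$, and $\sSol(\Phi)$ of the
functions of the signs of the roots in $\aDelta$. The product of $\Z W$ becomes
\begin{equation}\label{e:conv}
(ab)(p)=\sum_{v\in W}a(v^{-1}p)\,b(v\rho).
\end{equation}

\begin{rmk}
All sign patterns on $\aDelta$ occur except the two constant ones, so $\sSol(\Phi)$ has
rank $2^{r+1}-2$. The Steinberg torus has $2^{r+1}-1$ orbits of faces. The surjection
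from its invariants onto $\sSol(\Phi)$, stated to be an isomorphism in the 2014 preprint
version of~\cite{AP}, therefore has a kernel of rank one. This does not
affect~\eqref{e:AP}.
\end{rmk}

\subsection{Jumps}

A point $q\in H_\gamma$ is \emph{generic} if it lies on no other reflecting hyperplane.
The \emph{jump} of $a$ at such a point is
\[
\partial_\gamma a(q):=a(q+t\gamma)-a(q-t\gamma),\qquad t>0\text{ small}.
\]
Let $B\subseteq\Phi$. Two chambers in the same region of the arrangement
$\{H_\beta\}_{\beta\in B}$ can be joined by a segment inside that region which meets the
other hyperplanes at generic points. Therefore
\begin{equation}\label{e:test}
\text{$a$ is a function of the signs of $B$}\iff
\partial_\gamma a=0\ \text{ for all }\gamma\notin\pm B.
\end{equation}

Let $G$ be the group of integer-valued functions on the generic points of $H_\theta$ that
depend only on the signs of $\Delta$. There is an exact sequence
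\begin{equation}\label{e:exact}
0\to\Sol(\Phi)\to\sSol(\Phi)\xrightarrow{\ \partial_\theta\ }G\to 0.
\end{equation}
The kernel is given by~\eqref{e:test}. To lift $g\in G$, extend it to an element of
$\Sol(\Phi)$ and multiply pointwise by the indicator function of $\br{p,\theta}>0$.

\begin{prp}\label{p:jump}
Let $a,b\in\sSol(\Phi)$ and let $\gamma\notin\pm\aDelta$ be a root. For generic
$q\in H_\gamma$,
\begin{equation}\label{e:jump}
\partial_\gamma(ab)(q)=\sum_{v:\,v\theta=\gamma}
\partial_\theta a(v^{-1}q)\,\bigl(b(v\rho)-b(s_\gamma v\rho)\bigr).
\end{equation}
\end{prp}

\begin{proof}
By~\eqref{e:conv}, the left side is
$\sum_v\partial_{v^{-1}\gamma}a(v^{-1}q)\,b(v\rho)$. Only the terms with
$v^{-1}\gamma\in\pm\aDelta$ survive. Replacing $v$ by $s_\gamma v$ fixes $v^{-1}q$ and
negates $v^{-1}\gamma$. Pairing these terms gives
\[
\sum_{\alpha\in\Delta\cup\{\theta\}}\ \sum_{v:\,v\alpha=\gamma}
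\partial_\alpha a(v^{-1}q)\,\bigl(b(v\rho)-b(s_\gamma v\rho)\bigr).
\]
If $\alpha\in\Delta$, the chambers $vC$ and $s_\gamma vC$ are adjacent across $H_\gamma$.
The difference then vanishes, since $\partial_\gamma b=0$.
\end{proof}

The pairing in this proof is a form of the involution of Atkinson~\cite{Atk} and
Bonnaf\'e and Hohlweg~\cite[Section 1.4]{BH}. If $a\in\Sol(\Phi)$, then
$\partial_\theta a=0$ and we recover~\eqref{e:AP}.

Since $\theta$ is dominant, the root system $\Phi_\theta:=\Phi\cap H_\theta$ has simple
system $I:=\Delta\cap H_\theta$, and its Weyl group $W_I$ is the stabilizer of $\theta$.
The sum in~\eqref{e:jump} is therefore over a coset of $W_I$ if $\gamma$ is long, and is
empty otherwise.

\section{The right idealizer and the circular statistics}\label{s:right}

\subsection{A wall-crossing description}

\begin{prp}\label{p:walls}
An element $b\in\Z W$ belongs to $\Rc(\Phi)$ if and only if
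\begin{equation}\label{e:walls}
b(v\rho)=b(vs_i\rho)\quad\text{whenever }v\in W,\ 0\leq i\leq r,\
v\alpha_i\notin\pm\aDelta.
\end{equation}
\end{prp}

\begin{proof}
By~\eqref{e:test}, the conditions with $i\geq1$ say that $b\in\sSol(\Phi)$, which is
necessary. Assume them. The conditions with $i=0$ say that all the differences
in~\eqref{e:jump} vanish, so they are sufficient.

Conversely, let $b\in\Rc(\Phi)$ and $\gamma=v_0\theta\notin\pm\aDelta$. Let
$a\in\sSol(\Phi)$ be the indicator function of the cone on which the roots in
$I\cup\{\theta\}$ are positive. Then $\partial_\theta a$ is the indicator function of the
fundamental chamber of $\Phi_\theta$. Take a generic point $q_0\in H_\theta$ in that
chamber, and let $q=v_0q_0$. For $z\in W_I$, we have $\partial_\theta a(z^{-1}q_0)=0$
unless $z=1$. So~\eqref{e:jump} reduces to $0=b(v_0\rho)-b(v_0s_0\rho)$.
\end{proof}

\subsection{Regions of a periodic arrangement}

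Let $\omega_1,\ldots,\omega_r$ be the basis of $V$ dual to $\Delta$. It spans a lattice
$P^\vee$ in which the coroot lattice $Q^\vee$ has finite index $f$. Following Lam and
Postnikov~\cite[Sections 6 and 7]{LP}, put
\[
\cdes(w):=\sum_{i=0}^r h_i\,d_i(w),\qquad
\cmaj(w):=\sum_{i=1}^r d_i(w)\,\omega_i\in P^\vee/Q^\vee.
\]
For permutations of $[n]$, these are the number of cyclic descents and the major index
modulo $n$.

\begin{thm}\label{t:right}
The ring $\Rc(\Phi)$ is free of rank $f(h-1)$, with basis
\[
\sum_{\cdes(w)=k,\ \cmaj(w)=\nu}w
\qquad(1\leq k\leq h-1,\ \nu\in P^\vee/Q^\vee).
\]
\end{thm}

\begin{proof}
Let $A$ be the fundamental alcove. Every alcove is uniquely $\mu+vA$ with
$\mu\in Q^\vee$ and $v\in W$. Its $i$-th wall is parallel to $H_{v\alpha_i}$, and the
alcove beyond that wall is a $Q^\vee$-translate of $vs_iA$. Give $\mu+vA$ the value
$b(v\rho)=b_{v^{-1}}$. Condition~\eqref{e:walls} says that this periodic function does
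not change across a wall unless the wall belongs to the arrangement
\[
\br{p,\alpha_i}\in\Z\qquad(0\leq i\leq r).
\]
Equivalently, it is constant on the regions of this arrangement, as these are convex. It
remains to classify the regions modulo $Q^\vee$.

A region is determined by the integers $k_i:=-\lfloor\br{p,\alpha_i}\rfloor$. Associate
to it the pair
\[
\Bigl(\sum_{i=0}^r h_ik_i,\ \sum_{i=1}^r k_i\omega_i+Q^\vee\Bigr).
\]
Translation by $\mu\in Q^\vee$ subtracts $\br{\mu,\alpha_i}$ from $k_i$, and so preserves
the pair. If two regions have the same pair, we can translate one of them so that
$k_1,\ldots,k_r$ agree. Then $k_0$ agrees as well, and the regions coincide. For
$p\in vA$ we have $k_i=d_i(v^{-1})$, so the pair is $(\cdes(v^{-1}),\cmaj(v^{-1}))$.

Finally, let $t_i\in(0,1)$ be the fractional part of $\br{p,\alpha_i}$. Then
$\sum_{i\geq0}h_ik_i=\sum_{i\geq0}h_it_i$ is the least integer above
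$\sum_{i\geq1}h_it_i$. The numbers $k_i$ and $t_i$ with $i\geq 1$ can be chosen freely.
So the first entry of the pair takes the values $1,\ldots,h-1$, independently of the
second.
\end{proof}

The regions in this proof are translates of the generalized hypersimplices of~\cite{LP}.

\begin{cor}
The group $\sSol(\Phi)$ is a subring of $\Z W$ if and only if $\Phi$ is $A_2$ or
$B_2=C_2$.
\end{cor}

\begin{proof}
It is a subring if and only if it equals $\Rc(\Phi)$, that is, if and only if
$f(h-1)=2^{r+1}-2$. The left side is $r(r+1)$ for $A_r$, $4r-2$ for $B_r$ and $C_r$, and
$8r-12$ for $D_r$. It is $5$, $11$, $33$, $34$, $29$ for $G_2$, $F_4$, $E_6$, $E_7$,
$E_8$.
\end{proof}

\begin{rmk}\label{r:cellini}
Cellini's commutative ring~\cite{Cel} is spanned by elements $x_k$. In the conventions
of~\cite[Section 2]{Ful}, and up to normalization, the coefficient of $w$ in $x_k$ is the
number of $t\in Q^\vee$ with $\br{t,\alpha_i}\geq d_i(w)$ for $i\geq1$ and
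$\br{t,\theta}\leq k-d_0(w)$. Subtracting $\sum_{i\geq 1} d_i(w)\omega_i$ from $t$ shows
that this number depends only on $\cdes(w)$ and $\cmaj(w)$, as Fulman observed in type
$A$. By Theorem~\ref{t:right}, $\sSol(\Phi)$ is thus a bimodule with Solomon's ring on
the left and Cellini's on the right.
\end{rmk}

\section{The left idealizer and Lie elements}\label{s:left}

\subsection{The defining equations}

Let $\Psi$ be a root system with fundamental chamber $C_\Psi$. A function on the chambers
of $\Psi$ \emph{annihilates} a subset $J\subseteq\Psi$ if its sum over the chambers in
each region of $\{H_\beta\}_{\beta\in J}$ is zero. It then annihilates every subset of
$J$. For $\ell\in\Sol(\Psi)\otimes\Q$ and a point $q$ off the hyperplanes, define a
function on chambers by
\[
\ell_q(zC_\Psi):=\ell(z^{-1}q)\qquad(z\in W(\Psi)).
\]
The same formula defines a function $g_q$ on the chambers of $\Phi_\theta$, for $g\in G$
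and generic $q\in H_\theta$. We say that $\ell$ (or $g$) annihilates $J$ if $\ell_q$ (or
$g_q$) does so for all $q$. Let
\[
\Jc:=\{\,w\aDelta\cap H_\theta\mid w\in W,\ \theta\notin\pm w\aDelta\,\}.
\]

\begin{thm}\label{t:criterion}
An element $a\in\sSol(\Phi)$ belongs to $\Lc(\Phi)$ if and only if $\partial_\theta a$
annihilates every $J\in\Jc$. Consequently,
\[
\Lc(\Phi)/\Sol(\Phi)\cong\{g\in G\mid g\text{ annihilates every }J\in\Jc\}.
\]
\end{thm}

\begin{proof}
Let $g=\partial_\theta a$. The long roots outside $\pm\aDelta$ are the roots
$\gamma=w^{-1}\theta$ with $\theta\notin\pm w\aDelta$. Fix such a $w$ and let
$J=w\aDelta\cap H_\theta$. For $b\in\sSol(\Phi)$ put $b'(p):=b(w^{-1}p)$. This is an
arbitrary function of the signs of $w\aDelta$. With $v=w^{-1}z$, formula~\eqref{e:jump}
reads
\begin{equation}\label{e:left}
\partial_\gamma(ab)(w^{-1}q)=\sum_{z\in W_I}g(z^{-1}q)\,
\bigl(b'(z\rho)-b'(s_\theta z\rho)\bigr).
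\end{equation}

A root having positive inner product with $\theta$ is positive, and $W_I$ fixes $\theta$.
So a root $\beta\notin H_\theta$ has the sign of $\br{\beta,\theta}$ at every point
$z\rho$, and the opposite sign at every point $s_\theta z\rho$. A root in $H_\theta$ has
the same sign at both points. The difference in~\eqref{e:left} therefore depends only on
the region of $J$ containing $z\rho$. If $g$ annihilates $J$, the sum vanishes.

Conversely, choose $\beta\in w\aDelta$ with $\br{\beta,\theta}>0$, and let $b'$ be the
indicator function of the part of a region of $J$ on which $\beta$ is positive.
Then~\eqref{e:left} is the sum of $g_q$ over that region. Now apply~\eqref{e:test}
and~\eqref{e:exact}.
\end{proof}

Each $J\in\Jc$ is a proper subset of $w\aDelta$, hence a simple system for the root
subsystem it generates. Every chamber of that subsystem is a region of a $W_I$-translate
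of $J$, and $\Jc$ is stable under $W_I$. We may therefore replace the members of $\Jc$ by
the subsystems they generate. Up to the action of $W$, they are read off from the sets
$\aDelta\cap H_\gamma$, for long roots $\gamma\notin\pm\aDelta$.

The equations are linear and homogeneous, so \emph{from now on we use rational
coefficients} in $G$ and in the descent rings of subsystems.

\subsection{Lie elements of type $A$}\label{ss:lie}

A \emph{word} is a sequence $y=y_1\cdots y_m$ of distinct real numbers. Its \emph{descent
pattern} is the binary string whose $i$-th entry is $1$ when $y_i>y_{i+1}$. Let $\Df_m$
be the space of functions of the descent pattern of words of length $m$, so that
$\Df_m=\Sol(A_{m-1})$. Let $S_m\in\Df_m$ be the indicator function of increasing words,
and let $u\sh v$ be the set of shuffles of $u$ and $v$. We use the following classical
facts~\cite{GKLLRT,MR,Reu}. Under the operations
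\[
(PQ)(uv)=P(u)Q(v),\qquad(\delta P)(u,v)=\sum_{y\in u\sh v}P(y),
\]
the space $\Df=\bigoplus_{m\geq0}\Df_m$ is the Hopf algebra of noncommutative symmetric
functions. Its primitive elements form the free Lie algebra $\gf=\bigoplus_m\gf_m$ on the
homogeneous components $\phi_1,\phi_2,\ldots$ of $\log(1+S_1+S_2+\cdots)$, and $\Df$ is
the enveloping algebra of $\gf$.

Let $\lambda_m$ be the number of compositions of $m$ that are Lyndon words, and let
$\lambda_m^-$ be the number of those with an even number of parts. Then
\[
\dim\gf_m=\lambda_m=\frac1m\sum_{d\mid m}\mu(d)\,(2^{m/d}-1)
=1,1,2,3,6,9,18,\ldots
\]
Reversal of descent patterns, $P^*(y_1,\ldots, y_m):=P(-y_m,\ldots,-y_1)$, is an
anti-automorphism fixing each $S_k$, and hence each $\phi_k$. It multiplies a bracket of
$j$ generators by $(-1)^{j-1}$. So its $(-1)$-eigenspace in $\gf_m$ has dimension
$\lambda_m^-$.

As a multilinear polynomial in the descent variables, $\phi_k$ has top-degree part
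$\pm d_1\cdots d_{k-1}$, because $S_k=\prod_i(1-d_i)$.

\subsection{The exceptional root systems}

For a root system $\Psi$, let $\Nc(\Psi)$ be the space of elements of $\Sol(\Psi)$ that
annihilate every $J\subseteq\Psi$ with $\Z J\neq\Z\Psi$. A set of roots generates the
root lattice of $A_{m-1}$ exactly when the corresponding graph is connected. The chambers
of $A_{m-1}$ inside a chamber of $A_{a-1}\times A_{m-a-1}$ form a set of shuffles. Hence
$\Nc(A_{m-1})=\gf_m$.

The next construction is a commutator, of the kind used in the Lie theory of hyperplane
arrangements~\cite{AM}.

\begin{lem}\label{l:bracket}
Let $\Psi$ be irreducible, and let $\alpha$ be a simple root with coefficient $1$ in its
highest root. Let $\Psi'$ be generated by the other simple roots, and let $u=w_0w_0'$ be
the product of the longest elements for $\Psi$ and $\Psi'$. If $P\in\Nc(\Psi')$, then
\[
\widehat P(p):=P(p)-P(u^{-1}p)
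\]
belongs to $\Nc(\Psi)$.
\end{lem}

\begin{proof}
The element $u$ maps the simple roots of $\Psi'$ to simple roots of $\Psi$, so
$\widehat P\in\Sol(\Psi)$. The function $\widehat P_q$ is a sum of pieces, one for each
coset $xW(\Psi')$. As $z$ runs over the coset, the piece takes the value $P(z^{-1}q)$ on
$zC_\Psi$ and $-P(z^{-1}q)$ on $zu^{-1}C_\Psi$. It suffices to show that each piece
annihilates every $J$ with $\Z J\neq\Z\Psi$. After applying $x^{-1}$, we may take $x=1$.

Let $\omega$ be the fundamental coweight dual to $\alpha$. The closure of $zC_\Psi$
contains $\omega$, and that of $zu^{-1}C_\Psi$ contains $-\omega$. So a root outside
$\Psi'$ has constant sign on each of these two families of chambers. Moreover, $zC_\Psi$
and $zu^{-1}C_\Psi$ lie in the same chamber of $\Psi'$.

If $J\subseteq\Psi'$, the two families cancel. If $J\cap\Psi'$ does not generate
$\Z\Psi'$, each family annihilates $J$, by the hypothesis on $P$. In the remaining case,
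$\Z J$ contains $\Z\Psi'$ and a root in which $\alpha$ has coefficient $\pm1$. Then
$\Z J=\Z\Psi$.
\end{proof}

\begin{prp}\label{p:exceptional}
If $\Phi$ is exceptional, then $\Lc(\Phi)\neq\Sol(\Phi)$.
\end{prp}

\begin{proof}
For $\Phi=G_2,F_4,E_6,E_7,E_8$, the system $\Phi_\theta$ is respectively $A_1$ (short),
$C_3$, $A_5$, $D_6$, $E_7$. It spans $H_\theta$, so $\Sol(\Phi_\theta)\subseteq G$. By
Theorem~\ref{t:criterion}, it is enough to show that no member of $\Jc$ generates
$\Z\Phi_\theta$, and that $\Nc(\Phi_\theta)\neq0$.

Suppose that $\gamma$ is long and $J=\aDelta\cap H_\gamma$ generates the root lattice of
$\Phi\cap H_\gamma$. Then $J$ has the Dynkin diagram of $\Phi_\theta$. This is clear for
$G_2$. In type $E$ it holds because a simply laced root system is the set of shortest
nonzero vectors of its lattice. For $F_4$, the lattice of $C_3$ is indecomposable, so $J$
is a connected subdiagram with three nodes; and $C_3$ has no two long roots at an angle
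of $2\pi/3$, which rules out $A_3$ and $B_3$. In each of the five extended diagrams,
every subdiagram of the type of $\Phi_\theta$ is orthogonal to a further node. As $J$
spans $H_\gamma$, that node is $\pm\gamma$. Thus $\gamma\in\pm\aDelta$, which proves the
first claim.

For the second, $\Nc(A_1)$ and $\Nc(A_5)$ are nonzero. For $C_3\supset A_2$ and
$D_6\supset A_5$ we have $w_0=-1$, so $\widehat P=P-P^*$. This is nonzero for
$P=[\phi_1,\phi_2]$ and $P=[\phi_1,\phi_5]$, respectively.

For $E_7$, number the nodes as in~\cite{Bou}: a chain $1,3,4,5,6,7$, with $2$ attached to
$4$. Start from $P=[\phi_1,\phi_4]$ on the $A_4$ with nodes $1,3,4,2$. Apply
Lemma~\ref{l:bracket} three times, adding the nodes $5$, $6$, $7$. The polynomial
$P(u^{-1}p)$ arises from $P$ by the substitution $d_i\mapsto d_{u(i)}$. Writing $d_{ijk}$
for $d_id_jd_k$, the top-degree parts are as follows, up to a common sign.
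\[
\begin{array}{c|l|l}
 & \ u & \ \text{top-degree part}\\ \hline
A_4 & & d_{234}-d_{134}\\
D_5 & (1,2,3,4)\mapsto(5,1,4,3) & d_{234}-2d_{134}+d_{345}\\
E_6 & (1,2,3,4,5)\mapsto(6,3,5,4,2) & d_{234}-d_{245}-2d_{134}+2d_{456}\\
E_7 & (1,2,3,4,5,6)\mapsto(6,2,5,4,3,1) & 2(d_{234}-d_{245}-2d_{134}+2d_{456})
\end{array}
\]
Hence $\Nc(E_7)\neq0$.
\end{proof}

\section{Combinatorial models for the left idealizer}\label{s:models}

We now solve the equations of Theorem~\ref{t:criterion} in the classical types. The
simple roots are the $\eps_{i+1}-\eps_i$, together with $\eps_1$, $2\eps_1$, or
$\eps_1+\eps_2$ in type $B$, $C$, or $D$.

Fix a generic point $q\in\R^m$ and label the chamber $zC_\Psi$ by the word $y=z^{-1}q$.
The labels are the rearrangements of $q$ for $A_{m-1}$, the signed rearrangements for
$B_m$ and $C_m$, and those with an even number of sign changes for $D_m$. The chambers of
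$B_m$ inside a chamber $(u,v)$ of $B_a\times B_{m-a}$ form the set $u\sh v$, and likewise
in type $C$. Let $y'$ denote $y$ with its first letter negated. A chamber of $D_m$ is
divided into two chambers $y$ and $y'$ of $B_m$. This includes the empty root system
$D_1$.

\subsection{Types $A$ and $C$}\label{ss:AC}

Let $m=r-1$, and let $G_m$ be the space of functions on nonconstant binary strings of
length $m+1$. These strings are the descent patterns of the sequences $(c,y,c)$, where
$y$ is a word of length $m$ not containing $c$.

In type $A_r$, the points of $H_\theta$ have the form $(c,y,c)$, and $G=G_m$. The set
$w\aDelta$ is a Hamiltonian cycle on the $r+1$ coordinates, and
$\theta\notin\pm w\aDelta$ means that the first and last coordinates are not adjacent in
it. So $\Jc$ gives all the subsystems $A_{a-1}\times A_{b-1}$ with $a+b=m$ and
$a,b\geq1$.

In type $C_r$ we have $\theta=2\eps_r$. An element of $G$ is a function of the descent
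pattern of $(0,y,0)$, so again $G=G_m$. The roots $\gamma=2\eps_i$ with $1<i<r$ give the
subsystems $C_a\times C_b$ with $a+b=m$ and $a,b\geq1$.

In both types, the solutions therefore form the space $K_m$ of those $g\in G_m$ for which
\begin{equation}\label{e:K}
\sum_{y\in u\sh v}g(c,y,c)=0\quad\text{for all $c$ and all nonempty $u,v$}.
\end{equation}

\begin{prp}\label{p:AC}
We have $\dim K_m=1+\lambda_1+\cdots+\lambda_m$.
\end{prp}

\begin{proof}
The space $K_1=G_1$ has dimension $2$. Let $m\geq2$. For $g\in G_m$, define
$g^L,g^R\in G_{m-1}$ and $g^\circ\in\Df_m$ by
\[
g^L(E)=g(1E)-g(0E),\qquad g^R(E)=g(E1)-g(E0),\qquad g^\circ(D)=g(0D1).
\]
If $c$ is below all the letters, then $g(c,y,c)=g^\circ(y)$. As $c$ increases past a
letter $x$, the function $y\mapsto g(c,y,c)$ changes by $g^L(x,v,x)$ on a word $xv$, by
$-g^R(x,v,x)$ on a word $vx$, and not at all on other words.

Sum this change over a set of shuffles. Over $x\sh v$ we get $(g^L-g^R)(x,v,x)$. Over
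$xu\sh v$ and $ux\sh v$, with $u$ nonempty, we get the sums~\eqref{e:K} for $g^L$ and
$-g^R$, with $c=x$. Over all other sets of shuffles we get $0$. Hence
\begin{equation}\label{e:rec}
g\in K_m\iff g^\circ\in\gf_m\ \text{ and }\ g^L=g^R\in K_{m-1}.
\end{equation}

We claim that for $Q\in\gf_m$ and $P\in K_{m-1}$ there is a unique $g$ with $g^\circ=Q$
and $g^L=g^R=P$. Let $D$ be a string of length $m-1$. The requirements are that
$g(0D1)=Q(D)$, that
\begin{alignat*}{3}
g(1D1)&=Q(D)+P(D1),&\quad g(1D0)&=g(1D1)-P(1D)&\quad&\text{if }D\neq1\cdots1,\\
g(0D0)&=Q(D)-P(0D),&\quad g(1D0)&=g(0D0)+P(D0)&\quad&\text{if }D\neq0\cdots0.
\end{alignat*}
Only $g(1D0)$ can be prescribed twice, and only when $D$ is nonconstant, so that
$m\geq3$. The two values then agree because $P^L(D)=P^R(D)$, by~\eqref{e:rec} for $m-1$.
Thus $K_m\cong\gf_m\oplus K_{m-1}$.
\end{proof}

\subsection{Reduction in types $B$ and $D$}\label{ss:BD}

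Let $\Phi$ be $B_r$ with $r\geq3$, or $D_r$ with $r\geq4$, and put $m=r-2$. Write $X$ for
the letter $B$ or $D$. Then $\theta=\eps_{r-1}+\eps_r$ and $\Phi_\theta=X_m\times A_1$.
The points of $H_\theta$ have the form $(y,c,-c)$. An element $g\in G$ is a pair
$(g^+,g^-)$, corresponding to $c>0$ and $c<0$. Each of the two is a function of the
$X_m$-descents of $y$ and of the sign of $c-y_m$. The two chambers of $A_1$ correspond to
the two signs of $c$.

The long roots outside $\pm\aDelta$ give the following members of $\Jc$.
\begin{itemize}
\item The roots $\eps_i+\eps_{i+1}$ give $X_a\times D_b\times A_1$ with $a+b=m$ and
$b\geq1$. Here $a\geq0$ in type $B$ and $a\geq1$ in type $D$.
\item In type $D$, the roots $\eps_r\pm\eps_1$ give the subsystems $A_{m-1}$ of $D_m$
obtained from the standard one by arbitrary sign changes.
\item The remaining roots $\eps_j\pm\eps_i$, with $j\geq i+2$, give
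$X_{i-1}\times A_{j-i-2}\times D_{r-j}$. Each of these is contained in a subsystem of the
first kind.
\end{itemize}
The conditions are therefore that $g^+$ and $g^-$ each annihilate all $X_a\times D_b$,
and, in type $D$, that their sum annihilates all $A_{m-1}$.

Let $c$ pass a signed letter $x$, without changing sign. Then $g^\pm$ changes only on
words ending in $x$. Each chamber of the subsystem $X_{m-1}$ on the other letters
contains exactly one such word. Since $g^\pm$ annihilates $X_{m-1}\times D_1$ before and
after, the change is zero. So a solution depends on $c$ only through its sign:
\[
g^+,\,g^-\in\Sol(X_m).
\]

We need two operators on $\Df_k$, $k\geq 1$, with values in functions of words:
\[
\pi_\pm T(u):=T(u)\pm T(u').
\]
If $\abs{u_1}$ is small, then $u$ and $u'$ have the same descent pattern, and every
pattern arises in this way. So $\pi_+$ is injective. If $\abs{u_1}$ is large, the
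patterns differ exactly in the first entry. So the kernel of $\pi_-$ consists of the
functions that ignore this entry:
\begin{equation}\label{e:pi}
\ker\pi_+=0,\qquad\ker\pi_-=S_1\Df_{k-1}.
\end{equation}

\subsection{Type $B$}

\begin{lem}\label{l:B}
Let $k\geq2$. If $\ell\in\Sol(B_k)$ annihilates $D_k$ and all subsystems
$B_1\times D_{k-1}$, then $\ell=0$.
\end{lem}

\begin{proof}
Write $\ell(y)=\ell(i,j,E)$, where $ijE$ is the descent pattern of $(0,y)$. The first
hypothesis says that $\ell(y)+\ell(y')=0$. Taking $\abs{y_1}<\abs{y_2}$, with $y_2$ of
either sign, gives $\ell(0,j,E)=-\ell(1,j,E)$ for both $j$. Taking $y_1>\abs{y_2}$ gives
$\ell(0,1,E)=-\ell(1,0,E)$. Hence $\ell(y)=\sgn(y_1)\,T(y_2\cdots y_k)$ for some
$T\in\Df_{k-1}$.

The second hypothesis says that $\ell$ sums to zero over $(x\sh u)\cup(x\sh u')$. The
words not beginning with $x$ cancel in pairs $y,y'$. What remains is
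$\sgn(x)\,\pi_+T(u)=0$, so $T=0$.
\end{proof}

For $B_r$ with $r\geq4$, the lemma gives $g^+=g^-=0$. For $B_3$, the only condition is
that $g^+,g^-\in\Sol(B_1)$ annihilate $D_1$. Each is then a multiple of $\sgn(y_1)$, and
the solution space has dimension $2$.

\subsection{Type $D$}

Let $U\subseteq\Sol(D_m)$ consist of the elements that annihilate all $D_a\times D_b$
with $a+b=m$ and $a,b\geq1$. Let $U'\subseteq U$ consist of those that also annihilate
all $A_{m-1}$. The solutions are the pairs in $U\times U$ with sum in $U'$. They form a
space of dimension $\dim U+\dim U'$.

\begin{prp}\label{p:D}
For $m\geq4$, we have $\dim U=2\lambda_m$, and $\dim U'$ is $\lambda_m$ if $m$ is odd and
$2\lambda_m^-$ if $m$ is even. For $m=2,3$, both dimensions exceed these values by $1$.
\end{prp}

\begin{proof}
Write $\ell\in\Sol(D_m)$ as $\ell(i,j,E)$, where $jE$ and $iE$ are the descent patterns
of $y$ and $y'$. Put
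\[
\eta(E):=\sum_{i,j}(-1)^{i+j}\ell(i,j,E).
\]
We regard $\eta$ as an element of $\Sol(B_{m-2})$, evaluating it on the descent pattern
of $(0,y_3,\ldots,y_m)$.

\emph{Step 1: the term $\eta$.} Let $\ell\in U$. Take $q$ with $q_1,q_2$ very small, and
form $\sum_\sigma\sgn(\sigma)\,\ell_{\sigma q}$, where $\sigma$ runs over the group
$W(D_2)$ acting on the first two coordinates. Only the roots $\pm\eps_1\pm\eps_2$ change
sign as $\sigma$ varies. So the sum vanishes on a chamber unless both of their
hyperplanes are walls, that is, unless the word begins with the two small letters. On
such a word it equals $\pm\eta(y_3\cdots y_m)$, with a sign that depends only on the
chamber of $D_2$. For a fixed chamber of $D_2$, each signed rearrangement of the other
letters occurs exactly once as the tail $y_3\cdots y_m$.

For $m\geq3$, the sum annihilates $D_2\times D_{m-2}$, so $\eta$ annihilates $D_{m-2}$.
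For $m\geq4$ it also annihilates $D_3\times D_{m-3}$, where $D_3$ involves the two small
letters and one more. Using the chambers of $D_3$ in which that third letter comes last,
we see that $\eta$ annihilates $B_1\times D_{m-3}$. By Lemma~\ref{l:B}, $\eta=0$ for
$m\geq4$.

For $m=2,3$, the possible $\eta$ form a space of dimension at most $1$. A nonzero $\eta$
is attained in $U'$: take $(-1)^{i+j}$ for $m=2$, and $\phi_4$ for $D_3=A_3$. It remains
to treat the elements with $\eta=0$, for all $m\geq2$.

\emph{Step 2: the space $U$.} If $\eta=0$, then
\begin{equation}\label{e:P01}
\ell(y)=P_0(y)+P_1(y')\quad\text{with }P_0,P_1\in\Df_m.
\end{equation}
Put $P_\pm=(P_0\pm P_1)/2$. Then $P_+$ is determined by $\ell$, and $P_-$ is determined
modulo $S_1\Df_{m-1}$. On a signed rearrangement $y$ of $q$, let $Q(y)$ be $P_0(y)$ or
$P_1(y)$ according to whether the number of sign changes is even or odd. The value of
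$\ell_q$ on a chamber of $D_m$ is the sum of $Q$ over its two chambers of $B_m$.
Therefore the sum of $\ell_q$ over a chamber $(u,v)$ of $D_a\times D_b$ is
\[
(\pi_+\otimes\pi_+)\,\delta P_+(u,v)\ \pm\ (\pi_-\otimes\pi_-)\,\delta P_-(u,v),
\]
where the sign records the parity of $uv$ relative to $q$. Negating a coordinate of $q$
shows that both signs occur for the same words $u,v$. By~\eqref{e:pi}, we conclude that
$\ell\in U$ if and only if $P_+$ is primitive in $\Df$ and $P_-$ is primitive in the
quotient coalgebra $\Df/S_1\Df$.

Take an ordered homogeneous basis of $\gf$ beginning with $S_1=\phi_1$. The
Poincar\'e--Birkhoff--Witt monomials that begin with $S_1$ span $S_1\Df$, and the others
identify $\Df/S_1\Df$ with the symmetric coalgebra on $\gf/\Q S_1$. So the condition on
$P_-$ is that it lie in the direct sum $\gf_m\oplus S_1\Df_{m-1}$. Thus the elements of
$U$ with $\eta=0$ correspond bijectively, by~\eqref{e:P01}, to pairs
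$P_0,P_1\in\gf_m$.

\emph{Step 3: the space $U'$.} A chamber of one of the subsystems $A_{m-1}$ is labeled by
a signed rearrangement $y$ of $q$, of parity $e$ say. The chambers of $B_m$ inside it are
the shuffles of $(-y_k,\ldots,-y_1)$ with $(y_{k+1},\ldots,y_m)$, for $0\leq k\leq m$.
Since $P_0$ and $P_1$ are primitive, only $k=0$ and $k=m$ contribute to the sum of $Q$.
They give $P_e(y)+P_{e+m}^*(y)$, with indices modulo $2$. For $m$ odd, the condition is
thus $P_1=-P_0^*$. For $m$ even, it is $P_0^*=-P_0$ and $P_1^*=-P_1$. The dimensions
follow from Section~\ref{ss:lie}.
\end{proof}

\subsection{The rank of the left idealizer}

Combining Theorem~\ref{t:criterion}, Proposition~\ref{p:exceptional} and the preceding
computations, we obtain the following.

\begin{thm}\label{t:left}
Let $\Phi$ be irreducible and crystallographic of rank $r\geq2$. Then
$\Lc(\Phi)=\Sol(\Phi)$ if and only if $\Phi=B_r$ with $r\geq4$. In the classical types,
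the rank of $\Lc(\Phi)/\Sol(\Phi)$ is as follows.
\[
\begin{array}{l|l}
\Phi & \ \text{rank}\\ \hline
A_r,\ C_r\quad(r\geq2) & 1+\lambda_1+\cdots+\lambda_{r-1}\\
B_3 & 2\\
B_r\quad(r\geq4) & 0\\
D_4 & 4\\
D_5 & 8\\
D_r\quad(r\geq6\text{ even}) & 2\lambda_{r-2}+2\lambda_{r-2}^-\\
D_r\quad(r\geq7\text{ odd}) & 3\lambda_{r-2}
\end{array}
\]
\end{thm}

\begin{ex}
For $A_3$, the groups $\Sol(\Phi)$, $\Lc(\Phi)$, $\Rc(\Phi)$ and $\sSol(\Phi)$ have ranks
$8$, $11$, $12$ and $14$. The basis of $\Rc(\Phi)$ arises from the cyclic descent classes
by merging $\{1,2\}$ with $\{3,4\}$, and $\{2,3\}$ with $\{1,4\}$. An element of
$\Lc(\Phi)$ outside $\Sol(\Phi)$ is
\[
\sum_{w_1<w_4}\sgn(w_3-w_2)\,w.
\]
More generally, for $A_{n-1}$ and any nonzero integer-valued $P\in\gf_{n-2}$, the element
\[
\sum_{w_1<w_n}P(w_2\cdots w_{n-1})\,w
\]
has jump $g(c,y,c)=P(y)$, which satisfies~\eqref{e:K}. It therefore preserves
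$\sSol(\Phi)$ under left multiplication, although it does not belong to the descent ring.
\end{ex}

\end{document}
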